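\documentclass[11pt]{article}
\usepackage{times,a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\FO}{\textup{FO}}
\newcommand{\XFO}{\textup{XFO}}
\newcommand{\qr}{\textup{qr}}
\newcommand{\vc}{\textup{vc}}
\newcommand{\pVC}{\ensuremath{p\textsc{-Vertex-Cover}}}
\newcommand{\pdHS}{\ensuremath{p\textsc{-}d\textsc{-Hitting-Set}}}

\begin{document}

\title{Vertex cover is slicewise definable\\ with quantifier rank five, but not four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On graphs with built-in addition and multiplication, the existence of a vertex
cover of size $k$ can be expressed by a first-order sentence whose quantifier
rank does not depend on $k$. Chen, Flum, and Huang achieved rank $16$ and asked
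whether this is optimal. We show that the optimal rank is $5$.

The upper bound comes from a new family of perfect hash functions. It also holds
for the $d$-hitting set problem, for every $d$. The lower bound holds for every
sufficiently large fixed $k$. We prove it by an Ehrenfeucht--Fra\"iss\'e game on
graphs whose non-isolated vertices are primes selected by a sieve.
\end{abstract}

\paragraph{Keywords.} first-order logic, quantifier rank, built-in arithmetic,
color-coding, vertex cover.

\section{Introduction}

A first-order sentence of quantifier rank $q$ can be evaluated on $n$ elements
in time $O(n^q)$. The least rank that suffices to define a property is therefore
a natural measure of its complexity. Consider the slices of the problem
\begin{center}
\fbox{\begin{tabular}{rl}
\multicolumn{2}{l}{\pVC}\\
\textit{Input:} & A graph $G$.\\
\textit{Parameter:} & $k$.\\
\textit{Question:} & Are there $k$ vertices that meet all edges of $G$?
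\end{tabular}}
\end{center}
The obvious sentence for the $k$th slice spends one quantifier on each member of
the cover. Chen, Flum, and Huang~\cite{cfh} discovered that this can be avoided
in the presence of built-in arithmetic: every slice is definable in $\FO_{16}$,
the class of sentences of rank at most $16$. They asked whether $16$ is optimal,
and whether one can at least rule out rank $2$. We know of no later progress on
either bound. Our main result determines the exact value.

\begin{theo}\label{thm:main}
$\pVC$ is slicewise definable in $\FO_5$, but not in $\FO_4$. Indeed, for every
sufficiently large $k$, no $\FO_4$-sentence defines the $k$th slice, however
many built-in constants it uses.
\end{theo}

For the hitting set problem with hyperedges of size at most $d$, the rank
obtained in~\cite{cfh} is $O(d^2)$, and it is conjectured there that some
dependence on $d$ is necessary. Bannach and Tantau~\cite{bt18,bt19} refuted this
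by placing the problem with parameter $k+d$ in para-$\textup{AC}^0$. We give a
short proof that the rank needed for graphs is already enough.

\begin{theo}\label{thm:hs}
For every $d\ge 1$, the problem $\pdHS$ is slicewise definable in $\FO_5$.
\end{theo}

As in~\cite{cfh,bt19}, the upper bounds use the color-coding method~\cite{ayz}.
We apply it only once, and inspect the sets of colors that occur on the edges.
Grouping edges by the colors of their vertices is also the basis of the sampling
kernels of Chitnis et al.~\cite{chitnis}. The new ingredient is a hash family
with a single parameter that can be evaluated with very few quantifiers.

The lower bound takes up most of the paper. Rank $4$ already suffices to count
up to $k$ (Corollary~\ref{cor:count}), so we must cope with a first quantifier
that selects a hash function. We construct two graphs that differ in one edge.
For all but boundedly many values of the first variable, the other three
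quantifiers cannot detect this edge. The remaining values are too few to serve
as a hash family, and Ramsey's theorem disposes of them. The use of extension
properties of random graphs goes back to Fagin~\cite{fagin}, and the use of
Ramsey's theorem against built-in relations is familiar from collapse results;
see~\cite[Chapter~13]{libkin}.

\paragraph{Organization of the paper.}
The upper bounds are proved in Sections~\ref{sec:vc} and~\ref{sec:hs}.
Section~\ref{sec:one} describes what a single quantifier can say about three
numbers. In Section~\ref{sec:graphs} we build the graphs for the lower bound,
and in Section~\ref{sec:game} we play the game on them. We close with some open
problems.

\paragraph{Some logic preliminaries.}
We work in the setting of~\cite{cfh}. Structures have universe
$[n]=\{0,\ldots,n-1\}$ with the natural order and the ternary \emph{relations}
$+$ and $\times$. Formulas may use constants $\overline 0,\ldots,\overline{m-1}$,
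where $\overline\ell$ denotes $\min\{\ell,n-1\}$. A parameterized problem is
\emph{slicewise definable in $\FO_q$}, or belongs to $\XFO_q$, if from $k$ one
can compute a number $m$ and a sentence of rank at most $q$ with these constants
that defines the $k$th slice. For a decidable problem it is enough that the
sentence be correct for all $n$ above a bound computable from $k$
\cite[Proposition~2.6]{cfh}.

We write $(G,\bar u)\equiv_q(G',\bar u')$ if the two tuples satisfy the same
formulas of rank at most $q$. Recall that $\equiv_{q+1}$ holds if and only if
every element of either structure can be answered by an element of the other so
that $\equiv_q$ holds for the extended tuples. The least size of a vertex cover
of $G$ is $\vc(G)$, and $\tau(f)$ is the number of divisors of $f$.

\section{Color-coding with few quantifiers and the vertex cover problem}\label{sec:vc}

\begin{theo}\label{thm:hash}
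From $r\ge1$ one can compute a finite set of colors and a number $n_0$ such that
for $n\ge n_0$ there are colorings $h_p$ of $[n]$, one for each $p\in[n]$, with
the following properties.
\begin{enumerate}
\item[(1)] On every set of at most $r$ elements some $h_p$ is injective.
\item[(2)] From a color $c$ and a formula $\varphi(\bar x,y)$ one can compute a
formula $\exists^c y\,\varphi$, with free variables $p,\bar x$, which says that
some $y$ with $h_p(y)=c$ satisfies $\varphi$. Its quantifier rank is
$\max\{3,\qr(\varphi)+2\}$.
\end{enumerate}
\end{theo}

\begin{proof}
Choose $g$ with $4^g\ge32r^2$ and put $Q:=4^{rg}$. For $0\le e\le rg$ let
\[
\sigma_e(p,u):=\exists w\big(\exists v\; v\times v=w\ \wedge\ \exists v\; v\times w=u\ \wedge\
\neg\exists v\; v\times\overline{2\cdot4^e}=w\ \wedge\ \neg\exists v\; w\times p=v\big).
\]
This formula has rank $2$. If $u>0$ is a multiple of $Q$ and $s$ is the largest
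odd square dividing $u$, then $\sigma_e(p,u)$ holds if and only if $4^esp\ge n$.
Write $|y-p|=u+j$ with $Q\mid u$ and $0\le j<Q$, and define
\[
h_p(y):=\big(j,\{e\mid\sigma_e(p,u)\}\big).
\]
For $c=(j,S)$ we take as $\exists^cy\,\varphi$ the formula
\[
\exists u\Big(\exists v\;v\times\overline Q=u\wedge\bigwedge_{e\in S}\sigma_e\wedge
\bigwedge_{e\notin S}\neg\sigma_e\wedge
\exists y\big(\varphi\wedge\exists t\,(u+\overline j=t\wedge(y+t=p\vee p+t=y))\big)\Big).
\]
Note that the auxiliary number $u$ is quantified before $y$. This proves (2).

For (1), let $y_1,\ldots,y_r$ be distinct and put $T:=n^{1/(10r)}$. Choose an
interval in $(n/T,2n/T)$ of length at least $n/((r+2)T)$ that contains no $y_i$.
Let $p$ range over the multiples of $Q$ in this interval. In the decomposition
$|y_i-p|=u_i+j_i$, the number $j_i$ does not depend on $p$, and $u_i=|y_i'-p|$
for a fixed multiple $y_i'$ of $Q$. If $y_i'=y_l'$ with $i\ne l$, then
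$j_i\ne j_l$. So it suffices to make the second components of the colors
different for different $y_i'$, and we may assume that all $y_i'$ are distinct.

By Chebyshev's estimates, for large $n$ there are odd primes
$q_i\in[2^{-ig}\sqrt T,2^{1-ig}\sqrt T)$ that divide none of the differences of
the numbers $y_l'$. Indeed, each difference has only $O(r)$ prime factors of this
size. Require
\[
p\equiv y_i'+q_i^2\pmod{q_i^3}\qquad(i=1,\ldots,r).
\]
The candidates for $p$ now form a progression with modulus $O(n^{0.15})$ and
with $Y\ge n^{0.7}$ terms. For each of them the largest odd square dividing
$u_i$ is $q_i^2z_i^2$, where $z_i$ is prime to the modulus. For a given $z$
prime to the modulus, at most $Y/z^2+1$ candidates satisfy $z^2\mid u_i$. Hence
at most $Y/2+r\sqrt n<Y$ candidates have some $z_i>2r$. For any other candidate,
\[
4^{-ig}\le q_i^2z_i^2p/n<32r^2\,4^{-ig}\le4^{-(i-1)g}.
\]
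Thus the least $e$ with $\sigma_e(p,u_i)$ lies in $((i-1)g,ig]$, and the colors
are distinct. All bounds on $n$ are effective.
\end{proof}

The formula $\exists p\bigvee_{|S|=k}\bigwedge_{c\in S}\exists^cy\,\varphi$,
with $r\ge k$, improves the rank $\max\{12,\qr(\varphi)+3\}$ of
\cite[Theorem~2.2]{cfh}:

\begin{cor}\label{cor:count}
For large $n$, ``at least $k$ elements satisfy $\varphi$'' is expressible with
quantifier rank $\max\{4,\qr(\varphi)+3\}$.
\end{cor}

\begin{lem}\label{lem:quot}
Let $r:=(k+1)d^{k+1}$ and $n\ge n_0$. A hypergraph with vertices in $[n]$ and
nonempty edges of size at most $d$ has a hitting set of size at most $k$ if and
only if for every $p$ there is a set $S$ of at most $k$ colors such that every
edge contains a vertex $y$ with $h_p(y)\in S$.
\end{lem}

\begin{proof}
Given a hitting set, let $S$ be its image under $h_p$. Conversely, assume that
there is no hitting set of size at most $k$. Then this is already true of some
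family $F$ of at most $1+d+\cdots+d^k$ edges. To see this, take one edge, and for
each of its vertices $v$ apply induction on $k$ to the edges avoiding $v$.
Choose $p$ such that $h_p$ is injective on $\bigcup F$. If a set $S$ as in the
lemma existed for this $p$, then the at most $k$ vertices of $\bigcup F$ with
colors in $S$ would hit $F$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:quot} with $d=2$, a sufficiently large graph has a vertex
cover of size $k$ if and only if it satisfies
\[
\forall p\bigvee_{|S|\le k}\forall x\Big(\bigvee_{c\in S}\exists^cy\;y=x\ \vee\
\bigwedge_{c\notin S}\neg\exists^cy\;Exy\Big).
\]
The rank of this sentence is $1+1+3=5$.
\end{proof}

\section{Hitting sets}\label{sec:hs}

Following~\cite{cfh}, we represent a hypergraph by a structure whose elements
are its vertices and edges. A unary relation $E_0$ singles out the edges, and
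$\varepsilon$ is the incidence relation.

\begin{proof}[Proof of Theorem~\ref{thm:hs}]
By Lemma~\ref{lem:quot}, for large $n$ the sentence
\[
\forall p\bigvee_{|S|\le k}\forall e\Big(E_0e\to\bigvee_{c\in S}\exists^cy\;y\,\varepsilon\,e\Big)
\]
of rank $5$ says that there is a hitting set of size at most $k$. By
Corollary~\ref{cor:count} we can add, within rank $5$, that there are at least
$k$ vertices and that no edge has more than $d$ elements.
\end{proof}

The sentences are computable from $k$ and $d$, so the proof also covers the
parameterization by $k+d$.

\section{One quantifier on arithmetical structures}\label{sec:one}

We turn to the lower bound. Fix the number $m\ge3$ of constants and put
\[
L:=10(m+3)^2,\qquad L_1:=4L+2m\cdot m!,\qquad D:=\lfloor\exp\sqrt{\log n}\rfloor .
\]
We let $n$ tend to infinity. Note that $D=n^{o(1)}$ exceeds every power of
$\log n$. The non-isolated vertices of a graph are called \emph{nodes}. In all
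graphs below, the nodes are primes in $(0.55n,0.95n)$ and are more than $L$
apart.

Let $\bar u$ be a pair or a triple in $[n]$. Its \emph{symbols} $e,e',\ldots$ are
its entries and the constants $0,\ldots,m-1$. Its \emph{terms} are the
expressions $e\pm e'$, $e\cdot e'$, $e/e'$, and $\sqrt e$. A term is
\emph{defined} if its value belongs to $[n]$. There are fewer than $L-3$ terms.

\begin{defn}
Two tuples are \emph{similar}, written $\bar u\sim\bar u'$, if they agree on
\begin{itemize}
\item[(S1)] the signs of $e+e'-e''+j$ and $e\cdot e'-e''$, where $|j|\le L$ and
$e''$ is a symbol or $n$;
\item[(S2)] which symbols divide which, and which symbols are squares;
\item[(S3)] the equations between defined terms.
\end{itemize}
\end{defn}

By (S1) and (S2), similar tuples have the same defined terms, and these compare
in the same way with the symbols. When one entry varies and the others are
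fixed, we call the real roots of the nonzero polynomials in (S1) its
\emph{thresholds}.

A \emph{gap} of $\bar u$ is an open interval between consecutive values of
symbols, or between the largest one and $n$. A node is \emph{marked} if it equals
some $e\pm e'$. The \emph{pattern} of an element is the set of $i$ such that it
is adjacent to $u_i$.

\begin{lem}\label{lem:one}
Let $\bar u\sim\bar u'$. Then $(G,\bar u)\equiv_1(G',\bar u')$, provided that
\begin{itemize}
\item[(N1)] every defined term $e\pm e'$ has the same pattern on both sides, and
\item[(N2)] in corresponding gaps, the unmarked nodes realize the same nonempty
patterns.
\end{itemize}
\end{lem}

\begin{proof}
If $z$ is the value of a term, answer with the value of the same term. This
preserves the arithmetical atoms. A node that is the value of a term is marked,
because it is a prime above $n/2$. So (N1) takes care of the edges.

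If $z$ is not the value of a term, its gap determines the arithmetical atoms it
satisfies. If its pattern is nonempty, use (N2). Otherwise consider the
corresponding gap. By (S1) and (S3), either both gaps have length at least $L$,
or they contain equally many elements that are not values of terms. So the
corresponding gap contains two such elements at distance at most $L$, or both
gaps contain exactly one. In the first case one of the two is not a node. In the
second case the element has empty pattern by (N2).
\end{proof}

For a pair of variables $(p,u)$ let $\Theta$ consist of the expressions
\[
\pm e\pm t+j,\qquad (e\pm e')/2,\qquad n-e+j,
\]
where $e,e'$ are symbols, $t$ is a term, and $|j|\le L$. We identify expressions
that denote the same function, and discard those in which $t$ is a non-integral
constant. We write $\Theta(p,u)$ for the set of values of the members whose term
is defined. The \emph{order members} are $\pm e\pm e'+j$, $\,n-e+j$, and
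$e\cdot e'$. Two members are \emph{parallel} if they differ by a constant not
involving $n$. Constant terms have absolute value at most $2L$, so parallel
members differ by at most $4L$.

\begin{lem}\label{lem:prime}
Let $(p,u)\sim(p,u')$ and let $v,v'\in(0.55n,0.95n)$ be primes. Assume that for
every defined $\theta\in\Theta$ we have $v=\theta(p,u)$ if and only if
$v'=\theta(p,u')$, and that $v-\theta(p,u)$ and $v'-\theta(p,u')$ have the same
sign if $\theta$ is an order member. Then $(p,u,v)\sim(p,u',v')$.
\end{lem}

\begin{proof}
We have $v+v>n+L$, and $v\cdot e>n$ for $e\ge2$. So every sign in (S1) is
determined by the pair or compares $v$ with an order member. In $[n]$, the only
divisors of $v$ are $1$ and $v$, and its only multiples are $0$ and $v$. Also,
$v$ is not a square. This gives (S2). It also shows that a defined term
containing $v$ equals $v\pm e$, $e-v$, $0$, or $1$. An equation involving such
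terms either concerns the pair alone or says that $v$ is a member of $\Theta$.
\end{proof}

\begin{defn}
A pair $(p,u)\in[n]^2$ is \emph{exceptional} if $p\le D^3$, or if some real
$u^\circ$ with $|u-u^\circ|\le D^2$ satisfies one of the following.
\begin{itemize}
\item[(a)] $u^\circ$ is a multiple of $p$, a divisor of $p$, or a threshold for
the second entry of the pair.
\item[(b)] Two non-parallel members of $\Theta$ without a variable in a
denominator, read as real functions, differ by at most $D^2$ at $(p,u^\circ)$.
If one of them contains $\sqrt u$, we require $u^\circ$ to be a perfect square.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:exc}
There are $n^{1+o(1)}$ exceptional pairs. Suppose that $(p,u)$ is not
exceptional, that $|u'-u|\le D^2$ and $u'\equiv u\pmod{m!}$, and that neither
$u$ nor $u'$ is a square. Then $(p,u)\sim(p,u')$. Moreover, the members of
$\Theta$ defined there are polynomials in $u$, and non-parallel ones stay more
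than $D^2$ apart on the real segment from $u$ to $u'$.
\end{lem}

\begin{proof}
For each $p>D^3$, condition (a) yields $O(n/p+\tau(p))$ numbers $u^\circ$. In
(b), the difference of the two members is a polynomial in $u$ or in $\sqrt u$.
If it is non-constant, its leading coefficient is $\Omega(1)$ in absolute value.
Then $u^\circ$ or $\sqrt{u^\circ}$ is within $O(D^2)$ of one of its roots, which
leaves $n^{o(1)}$ values of $u$. Otherwise the difference is a combination of
$1,n,\sqrt p,p,p^2$ that is not a multiple of $1$. It is at most $D^2$ in
absolute value for only $n^{o(1)}$ values of $p$. This proves the count.

Under the further hypotheses, (a) and the congruence give (S1) and (S2). No term
with a variable denominator is defined, and neither is $\sqrt u$. By (b), only
parallel terms can be equal, which gives (S3) and the last assertion.
\end{proof}

We also need a standard fact on binary quadratic forms.

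\begin{lem}\label{lem:quad}
Fix nonzero integers $\xi,\xi'$. For $f\ne0$, the equation $\xi s^2+\xi's'^2=f$
has $O\big(\tau(f)\log(2+T^2/|f|)\big)$ integer solutions with $|s|,|s'|\le T$.
\end{lem}

\begin{proof}
If $-\xi\xi'$ is a square, a solution gives a factorization of $\xi f$.
Otherwise $\xi s+s'\sqrt{-\xi\xi'}$ generates one of at most $\tau(\xi f)$ ideals
of norm $|\xi f|$ in a fixed quadratic field. Its conjugates have absolute values
between $\Omega(|f|/T)$ and $O(T)$. Generators of one ideal differ by units, and
the unit group has rank at most one.
\end{proof}

\section{Graphs on the primes}\label{sec:graphs}

\subsection{The gadget}

A \emph{gadget} has a left and a right side, each linearly ordered. The left side
consists of three \emph{clusters} $A_-<A<A_+$ with $10N$, $4N+1$, and $10N$
nodes. The middle node of $A$ is called $a$. On either side of $a$ there is an
\emph{inner block} of $N$ nodes, followed by an \emph{outer block} of $N$ nodes.
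The right side $B_-<B<B_+$, with middle node $b$, is organized in the same way.
The $i$th outer nodes of $A$ and of $B$ are \emph{partners}.

\begin{lem}\label{lem:gadget}
For some $N$ there is a bipartite graph $\Gamma_0$ between the two sides, not
containing the edge $ab$, such that $\Gamma_0$ and $\Gamma_1:=\Gamma_0+ab$ have
the following properties, also with the sides exchanged.
\begin{itemize}
\item[(G1)] Any five consecutive right nodes include a neighbor and a
non-neighbor of $a$.
\item[(G2)] For distinct left nodes $u,u'$, each of $B_-$ and $B_+$ contains a
common neighbor of $u$ and $u'$, and a neighbor of $u$ that is not adjacent to
$u'$.
\item[(G3)] Let $Z$ be a set of at most $3000$ right nodes and $Z'\subseteq Z$.
Each block of $A$ contains ten nodes $u$ whose neighbors in $Z$ are exactly
$Z'$. In an outer block we may also require that the partner of $u$ is not in
$Z$, and prescribe whether it is adjacent to $u$.
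\item[(G4)] $\vc(\Gamma_0)=24N$ and $\vc(\Gamma_1)=24N+1$.
\end{itemize}
\end{lem}

\begin{proof}
Number each side by consecutive integers so that $a$ and $b$ get the number $2$.
Join $a$ and $b$ to the nodes on the opposite side whose number is divisible by
$5$. This gives (G1). A node is \emph{low} if it is $a$ or $b$, or if it lies in
$A_\pm\cup B_\pm$ and its number is $2$, $3$, or $4$ modulo $5$. All other nodes
are \emph{hubs}. Each side has $12N$ hubs, and $12N$ low nodes other than $a,b$.
Add a perfect matching between the hubs of each side and these low nodes of the
other side. Finally, consider the remaining pairs of opposite nodes that avoid
$a,b$ and contain a hub, and make each an edge independently with probability
$1/2$.

The hubs cover $\Gamma_0$, and the matching avoids $a$ and $b$. This gives (G4).
Properties (G2) and (G3) consist of $N^{O(1)}$ requirements. For each of them,
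$\Omega(N)$ hubs have the right adjacency to $a$ or $b$, and these succeed
independently with probability at least $2^{-3001}$. So each requirement fails
with probability $2^{-\Omega(N)}$.
\end{proof}

From now on $N$ is fixed. It depends neither on $m$ nor on $k$.

\subsection{Placing the gadgets}

Fix reals $0.6<\alpha_1<\cdots<\alpha_6<0.9$ that together with $1$ are linearly
independent over $\mathbb Q$. Let $M$ be a large constant depending only on $m$.
A polynomial with integer coefficients is \emph{bounded} if its degree and
coefficients are at most $M$ in absolute value. Only finitely many shapes of
equations occur below, and we choose $M$ so that all of them are bounded after
clearing denominators and square roots.

The six \emph{zones} are the intervals $[(\alpha_i-\eta)n,(\alpha_i+\eta)n]$. We
choose $\eta=\eta(m)>0$ so small that the ratio of two elements of a zone is
less than $1+1/m$, and that
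\begin{itemize}
\item[(Z)] every bounded linear form in $n$ and in one element from each zone is
$\Omega(n)$ in absolute value, unless it is a constant.
\end{itemize}

\begin{lem}\label{lem:sieve}
There are $a_0,b_0,C$, and a multiple $W$ of $M!$, depending only on $m$, with
the following property. Call a pair of primes $(u,v)$ \emph{good} if
$u\equiv a_0$ and $v\equiv b_0\pmod W$, and every non-constant bounded linear
form $\xi u+\xi'v+\gamma$ is nonzero and has at most $C$ divisors. Then for any
fixed intervals $I,I'\subseteq(0.6,0.9)$ of positive length, $nI\times nI'$
contains at least $n^2/(\log n)^{O(1)}$ good pairs.
\end{lem}

\begin{proof}
We use two classical results. The first is the fundamental lemma of the sieve
\cite[Theorem~6.9]{fi}, in the following form. Suppose that for each squarefree
$d$ composed of primes from a set $\mathcal P$, the number of terms of a finite
sequence divisible by $d$ is $g(d)Y+r_d$. Here $g$ is multiplicative and
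$0\le g(\ell)\le\min\{1/2,\kappa/\ell\}$ for $\ell\in\mathcal P$. Then for some
$s=s(\kappa)$ and all $z\ge2$, at least
\[
\tfrac12Y\prod_{\ell\in\mathcal P,\ \ell<z}(1-g(\ell))-\sum_{d\le z^s}|r_d|
\]
terms have no prime factor in $\mathcal P$ below $z$. The second is the
Bombieri--Vinogradov theorem~\cite[Chapter~17]{ik}. If $E(d)$ is the maximum of
$|\pi(x;d,c)-\mathrm{li}(x)/\varphi(d)|$ over $x\le n$ and $c$ prime to $d$, then
$\sum_{d\le n^{0.4}}E(d)=O(n/(\log n)^K)$ for every $K$.

Let $f_1,\ldots,f_\nu$ be the forms and let $w>\max\{M,10\nu\}$. Choose primes
$a_0,b_0>w$ with all $f_i(a_0,b_0)\ne0$. Put $W:=(w!)^e$, where $e$ is so large
that no $f_i(a_0,b_0)$ is divisible by the $e$th power of a prime. We sift the
numbers $\prod_if_i(u,v)$ by the primes above $w$, where $(u,v)$ runs over the
pairs of primes in the given intervals and residue classes.

Let $\rho(d)$ count the pairs of reduced residues modulo $d$ at which the product
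vanishes, so that $\rho(d)\le\nu^{\omega(d)}\varphi(d)$. The hypothesis of the
sieve holds with $g(d)=\rho(d)/\varphi(d)^2$, $\kappa=2\nu$,
$Y=\Theta(n^2/\log^2n)$, and $r_d=O(\nu^{\omega(d)}nE(Wd))$. Take
$z:=n^{1/(3s)}$. By Cauchy--Schwarz, the trivial bound $E(d)=O(n/d)$, and
Bombieri--Vinogradov, the sum of the remainders is $O(n^2/(\log n)^K)$ for every
$K$. Thus $n^2/(\log n)^{O(1)}$ pairs survive. For these, each $f_i(u,v)$
contains the primes up to $w$ with exponent less than $e$, and has at most
$3s+1$ further prime factors.
\end{proof}

We place $R$ gadgets in $[n]$, where $R$ is a constant to be chosen in
Section~\ref{sec:tight}. In each zone fix $R$ subintervals, of lengths and mutual
distances $\Omega(n)$. The clusters $A_-,A,A_+,B_-,B,B_+$ of the $i$th gadget go
into the $i$th subintervals of zones $1,\ldots,6$. Each cluster has a
\emph{center}, and lies in its \emph{hull}, the interval of radius $D$ around the
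center. The centers of $A$ and $B$ are $a$ and $b$.

Consider the good pairs in the two subintervals intended for $A$ and $B$. Put
$\Delta:=\sqrt D$ for the directions $\pm(1,0),\pm(0,1)$, and $\Delta:=D$ for the
directions $\pm(1,1)$. Cutting lines into segments of length $\Delta$ shows that
only $O(n^2\Delta^{-0.1})$ good pairs are followed by fewer than $\Delta^{0.9}$
good pairs within $\Delta$ steps in a given direction. So $n^{2-o(1)}$ good pairs
$(a,b)$ have that many successors in all six directions. For any of these we can
choose the other nodes of $A$ and $B$ so that:
\begin{itemize}
\item[(C1)] Inner nodes are within $\sqrt D$ of the center. The pairs $(u,b)$
and $(a,v)$ are good for all inner $u\in A$ and $v\in B$. Partners form good
pairs $(a+s,b+s)$ with $\sqrt D<|s|\le D$.
\item[(C2)] For every integer $t$, a cluster has at most two nodes $v$ such that
$|v-t|$ is a square.
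\end{itemize}
Indeed, choose the nodes one at a time, and partners simultaneously. By
Lemma~\ref{lem:quad}, only $D^{o(1)}$ integers $t$ already have two such nodes.
Each of them forbids $O(\sqrt\Delta)$ of the $\Delta^{0.9}$ candidates. The
clusters $A_-,B_-$ are chosen like inner nodes around their own good pair of
centers, and so are $A_+,B_+$. The nodes of a cluster are congruent modulo $W$.

\subsection{Generic centers}

There are $n^{6R-o(1)}$ choices for the tuple of all centers. A set of at most
$n^{6R-1/20}$ tuples is \emph{negligible}. In the course of the proof we name
boundedly many negligible sets, each defined by a condition on the centers alone.
We choose the centers outside all of them. To begin with, direct counting allows
us to assume the following.
\begin{itemize}
\item[(F1)] No center, and no difference of two centers, is within $D^2$ of a
number $s^2$ or $s^2\pm s$. A difference of two centers of one gadget is not
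within $D^2$ of such a difference in another gadget.
\item[(F2)] No nonzero bounded polynomial vanishes at $(u,v,n)$ for nodes $u,v$
of different clusters.
\item[(F3)] For all $p,x\in[n]$, at most two hulls meet $\Theta(p,x)$.
\end{itemize}

We say that $p$ \emph{points to} $v$ if $v+p$ or $|v-p|$ is a square. It is
\emph{aimed at} $B$ if it points to $b$ or lies in the hull of $B$. Given $p$,
this leaves $O(\sqrt n)$ possibilities for $b$. Hence we may use the following
principle, and its mirror image for $A$.
\begin{itemize}
\item[(F4)] Let $c$ be a center other than $b$. Suppose that, given $p$ and the
other centers, some condition confines $c$ to at most $s(p)$ values, where
$\sum_ps(p)\le n^{1.4}$. Then no $p$ aimed at $B$ satisfies this condition.
\end{itemize}
Indeed, only $O(n^{6R-2}\cdot\sqrt n\cdot n^{1.4})$ tuples of centers admit such
a $p$.

\subsection{Tight numbers}

The \emph{critical numbers} of $p$ are the numbers $\alpha p+\beta s^2$, where
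$s^2\in[n]$ and $\alpha,\beta$ are nonzero rationals whose numerators and
denominators are at most $2m$ in absolute value. For gadgets $V,V'$, possibly
equal, let $P(V,V')$ consist of all $p\in[n]$ for which one of the following
holds. Conditions (T2) and (T3) may be met in either gadget.
\begin{itemize}
\item[(T1)] $p$ is a root of a nonzero polynomial obtained from a bounded
polynomial by substituting $n$ and nodes of $V\cup V'$ for all variables but one.
\item[(T2)] $p$ divides $v+\gamma$ for a node $v$ and $|\gamma|<m$, or it divides
$b-a$, or $b-u$ for an inner $u\in A$, or $v-a$ for an inner $v\in B$.
\item[(T3)] $p$ points to $b$, and moreover $|p-a|\le2\sqrt n$ or some critical
number of $p$ is within $2L_1$ of $a$; or the same holds with $a$ and $b$
exchanged.
\end{itemize}

\begin{lem}\label{lem:tight}
$|P(V,V')|\le C'$, where $C'$ depends only on $m$, and in particular not on $R$.
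\end{lem}

\begin{proof}
This is clear for (T1), and for (T2) it follows from (C1). In (T3) we have
$p=\pm b\pm s^2$. If $|p-a|\le2\sqrt n$, then $s^2=\Omega(n)$ is confined to an
interval of length $4\sqrt n$, which leaves $O(1)$ values. Otherwise
$a=\alpha p+\beta s'^2+\gamma$ with $|\gamma|\le2L_1$. Eliminating $p$ gives
$\xi s^2+\xi's'^2=f(a,b)$ for a non-constant bounded linear form $f$. The number
$f(a,b)$ has at most $C$ divisors, and $|f(a,b)|=\Omega(n)$ by (Z). Now apply
Lemma~\ref{lem:quad} with $T=\sqrt{2n}$.
\end{proof}

\section{$\pVC\notin\XFO_4$}\label{sec:game}

The graphs in this section are obtained by selecting some of the $R$ gadgets and
putting $\Gamma_0$ or $\Gamma_1$ on each. All other elements are isolated. A
number is \emph{tight} if it belongs to $P(V,V')$ for selected gadgets $V,V'$.
Otherwise it is \emph{free}. The elements played in the first three rounds are
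called $p$, $x$, and $y$.

\subsection{Free first moves}

\begin{prop}\label{pro:free}
Let $G$ and $G'$ differ only in the edge $ab$ of one gadget $V$. If $p$ is free,
then $(G,p)\equiv_3(G',p)$.
\end{prop}

We fix $G,G',V$, and a free $p$. Either graph may be the one containing $ab$. The
words ``left'' and ``right'' refer to $V$. The two sides play symmetric roles:
exchanging them only replaces the difference $z-a$ by $b-z$, and the term $x+y$
by $\pm(x-y)$.

By (T1) and (F2), the number $p$ satisfies no nontrivial bounded equation with
$n$ and two nodes from different clusters. Nor does it satisfy a bounded linear
equation, in which it actually occurs, with $n$ and nodes from at most two
gadgets. In particular $p>M$, and $p$ is more than $M$ away from every node. We
refer to these facts as \emph{freeness}. All equivalences $\equiv_1$ below are
applications of Lemma~\ref{lem:one}.

\begin{lem}\label{lem:left}
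If $x$ and $y$ are left nodes, then $(G,p,x,y)\equiv_1(G',p,x,y)$.
\end{lem}

\begin{proof}
By freeness no right node is marked. The gap of $b$ contains $B_-$ or $B_+$, so
by (G2) it realizes all possible nonempty patterns in both graphs.
\end{proof}

\begin{lem}\label{lem:other}
If $x\notin\{a,b\}$, then $(G,p,x)\equiv_2(G',p,x)$.
\end{lem}

\begin{proof}
Any $y\notin\{a,b\}$ can be answered by itself. By symmetry it suffices to answer
$y=a$ played in $G$. By Lemma~\ref{lem:left} we may assume that $x$ is not a left
node. The marked right nodes have the form $x+\gamma$ with $|\gamma|<m$, or
$x+p$, $|x-p|$, or $a+x$. So there are at most four.

Suppose that $b$ is unmarked and that $p,x$ do not both lie in the hull of $B$.
Then the gap of $b$ contains an outer block. By (G3) this block contains unmarked
neighbors of $a$, so we can answer with $a$. Three cases remain:
\[
\text{(i) } x=b-a;\qquad
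\text{(ii) } x\in\{b+\gamma,\ b\pm p,\ p-b\};\qquad
\text{(iii) $p,x$ lie in the hull of $B$.}
\]

We claim that the elements of $\Theta(p,x)$ in the hull of $A$ all lie strictly
on one side of $a$. Assume that there is such an element. Then $(p,x)$ determines
$(a,b)$ up to $n^{o(1)}$ possibilities. By Lemma~\ref{lem:exc}, the centers for
which this can happen with an exceptional pair $(p,x)$ are negligible. So $(p,x)$
is not exceptional. This rules out (iii), and shows that the elements in question
are values of parallel members. None of them is within $4L$ of $a$, since
substituting (i) or (ii) for $x$ would give a nontrivial equation between
$p,a,b,n$. The claim follows. By Lemma~\ref{lem:prime}, $(p,x,a)\sim(p,x,y')$ for
every node $y'\in A$ on the other side of $a$.

Cut the right side at $p$ and $x$ into at most three pieces. Let $Z$ consist of
the marked right nodes and the first $50$ nodes of each piece (all of them, if
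there are fewer). By (G1), each piece is contained in $Z$ or has an unmarked
neighbor of $a$ in $Z$. By (G3), choose $y'$ as above with the same neighbors in
$Z$ as $a$ has in $G$. In case (i) choose $y'$ outer, with its partner $y'+x$
outside $Z$, and adjacent to it if and only if $ab$ is an edge of $G$.

In cases (ii) and (iii), neither $a+x$ nor $y'+x$ is a right node, by freeness or
because $x>n/2$. Hence (N1) holds in all cases. The choice of $Z$ gives (N2) for
the neighbors of $y$; note that in case (i) the pieces containing $b$ and $y'+x$
are not contained in $Z$. Finally, if $x$ is a node, then we are in case (iii).
Its neighbors are then split only by $y$, and it has neighbors in both $A_-$ and
$A_+$.
\end{proof}

It remains to treat $x=a$. A right node $z$ is then marked exactly if
$y=\lambda(z)$ for one of the \emph{forms}
\[
\lambda(z)=\quad z+\gamma\ \ (|\gamma|<m),\qquad z+p,\qquad z-p,\qquad p-z,\qquad z-a.
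\]
We call the first kind \emph{shifts} and the last form the \emph{difference}. By
freeness, $y$ marks at most one right node, and $\lambda(z)$ is a node only if
$\lambda(z)=z$. By (F1), shifts and differences are never squares. For each other
form, (C2) allows at most two squares per cluster.

\begin{lem}\label{lem:cut}
Let $X$ be a right cluster and $\lambda$ a form. If $\lambda$ is the difference,
let $X$ instead consist of $b$ and the inner nodes of $B$. There is a real
\emph{cut}, which is not a node and is the same for all shifts, with the
following property. If $z,z'\in X$ lie on the same side of the cut,
$\lambda(z)\in[n]$, and neither $\lambda(z)$ nor $\lambda(z')$ is a square, then
\[
(p,a,\lambda(z))\sim(p,a,\lambda(z')).
\]
If $X=B$ and $\lambda(z)=z\pm p$, then moreover $\lambda(z)$ and $\lambda(z')$
compare in the same way with the first and the last neighbor of $a$.
\end{lem}

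\begin{proof}
By freeness, the only equations between terms that hold are identities. This
gives (S3). For (S2), put $y:=\lambda(z)$. By (T2), $p$ does not divide $y$. If
$y\mid p$, then either $p$ is a bounded multiple of $y$ (for shifts and the
difference), or $y\mid z$ and so $y\in\{1,z\}$. Both contradict freeness. So does
a divisibility relation between $y$ and $a$, or $y<m$. Divisibility by constants
is preserved, since $z\equiv z'\pmod W$.

For (S1) we examine the thresholds lying between the values $\lambda(z)$. Every
threshold is linear in $p,a,n$, or is a product, quotient, or square root of
these numbers and constants.

Suppose first that some $|\lambda(z)|\le n^{0.9}$. Then $\lambda(z)=\pm(z-p)$ and
$p=z+O(n^{0.9})$. By (Z), the thresholds of size $O(n^{0.9})$ are
$\sqrt p,\sqrt a,\sqrt n$, and numbers of size $O(1)$. These four groups are
$\Omega(\sqrt n)$ apart, so only one of them matters. By freeness no $\lambda(z)$
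equals one of the square roots or lies among the thresholds of size $O(1)$. So
one cut suffices.

Now let all $\lambda(z)>n^{0.9}$. Square roots are too small, and $pa$ and $a^2$
are too large. The threshold $p^2$ is excluded by (F1). A threshold $a/p$ or
$n/p$ would force $p\le2n^{0.1}$, hence $\lambda(z)=\Omega(n)$, and hence
$p\le M$. So only linear thresholds $t$ matter. For the last assertion we add the
first and last neighbor of $a$ to them; these lie in $B_-$ and $B_+$.

Each relevant $t$ satisfies $\lambda(z)-t=O(D)$. By (Z), the variable $p$ occurs
in this linear form. All these forms have the same nonzero coefficient of $z$.
If two of them differed by more than a constant, then eliminating $p$ would
contradict (Z). So the relevant thresholds differ only by constants, and by
freeness no $\lambda(z)$ lies among them. Again one cut suffices.
\end{proof}

\begin{lem}\label{lem:unaimed}
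If $p$ is not aimed at $B$, then $(G,p,a)\equiv_2(G',p,a)$.
\end{lem}

\begin{proof}
Let $y$ be played in $G$. If $y$ is a left node, use Lemma~\ref{lem:left}. If it
is not, and does not mark $b$, answer with $y$. This works because $p$ is outside
the hull of $B$, so that the gap of $b$ contains an outer block.

Now let $y=\lambda(b)$. This is not a square, as $p$ does not point to $b$. By
(G3) there is an inner node $h\in B$, on the side of $b$ away from the cut, such
that $\lambda(h)$ is not a square, and $h$ is adjacent to $a$ if and only if $ab$
is an edge of $G$. If $y=b$, we require more. Cut the left side at $p$ and $a$,
and let $h$ agree with $b$ on the first $50$ nodes of each piece. Answer with
$y':=\lambda(h)$.

The triples are similar by Lemma~\ref{lem:cut}, and (N1) holds by the choice of
$h$. If $y=b$, then (N2) holds for the neighbors of $y$, by (G1). We check it for
the neighbors of $a$. For a shift, both $y$ and $y'$ lie between the outer blocks
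of $B$, and $p$ is outside the hull of $B$. For the other forms there are two
possibilities. Either $y<n/2$, and then $y$ and $y'$ are below all nodes. Or
$\lambda(z)=z\pm p$ and $p<n/2$, and then the last assertion of
Lemma~\ref{lem:cut} applies.
\end{proof}

If $p$ points to $b$, then two quantifiers can test whether $a$ is adjacent to
$b$. So in the remaining case we have to answer $a$ by a different node.

\begin{lem}\label{lem:aimed}
If $p$ is aimed at $B$, then $(G,p,a)\equiv_2(G',p,x')$ for some inner node
$x'\in A$.
\end{lem}

\begin{proof}
By (F4), $p>D^3$, and $p$ lies in no hull except possibly that of $B$. By
Lemma~\ref{lem:exc} and (F4), no exceptional pair $(p,y)$ determines $a$ up to
$n^{o(1)}$ possibilities, given the other centers.

\medskip\noindent\emph{Critical numbers.}
At most one critical number of $p$ is within $D^2$ of $a$. Indeed, suppose that
$\alpha_1p+\beta_1s_1^2$ and $\alpha_2p+\beta_2s_2^2$ are two different ones. If
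$\alpha_1=\alpha_2$, Lemma~\ref{lem:quad} leaves $n^{o(1)}$ pairs $(s_1,s_2)$. If
$\alpha_1\ne\alpha_2$, there are $n^{1+o(1)}$ triples $(p,s_1,s_2)$ altogether.
In both cases (F4) applies.

Moreover, no critical number is within $2L_1$ of $a$, and $|p-a|>2\sqrt n$. If
$p$ points to $b$, this is (T3). If $p$ is in the hull of $B$, a violation would
confine $a$ to $n^{1/2+o(1)}$ values given $b$, which is negligible. We shall
choose $x'$ on the side of $a$ away from the critical number. Let $J$ be the
closed interval between $a$ and $x'$. Then no critical number is within $2L_1$ of
$J$, and $J$ has length at most $\sqrt D$.

\medskip\noindent\emph{The choice of $x'$.}
We cut each right cluster into at most seven pieces. We cut it at $p$, and at the
four cuts that Lemma~\ref{lem:cut} provides for the forms other than the
difference. If $\Theta$ has a member $g(p)-u$ with $g(p)$ within $D^2/2$ of the
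center, we also cut at $g(p)$. All such members are parallel, for otherwise every
pair $(p,u)$ would be exceptional. By freeness no node is within $4L$ of $g(p)$.

Let $Z$ consist of the first $50$ and the last $50$ nodes of each piece, and of
the right nodes to which $p$ points. By (C2) there are at most four of the latter
per cluster, so $|Z|<3000$. By (G3), choose $x'$ with the same neighbors in $Z$
as $a$ has in $G$.

Let $(G_1,x_1)$ and $(G_2,x_2)$ be $(G,a)$ and $(G',x')$ in either order. For a
right node $z\in Z$ put $z^*:=z$. For $z\notin Z$ choose $z^*$ among the $6$th to
$50$th nodes of the same piece, so that $p$ does not point to $z^*$, and $x_2z^*$
is an edge of $G_2$ if and only if $x_1z$ is an edge of $G_1$. This is possible
by (G1).

Given $y_1$, we shall find $y_2$ with $(G_1,p,x_1,y_1)\equiv_1(G_2,p,x_2,y_2)$.
Our answer will have the following property.
\begin{itemize}
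\item[$(*)$] If $y_1$ marks a right node $z$, then $y_2$ marks $z^*$ by the same
term. Otherwise $y_2$ marks no right node. Unless this term is a shift, $y_1$ and
$y_2$ have the same position relative to the right nodes.
\end{itemize}
Property $(*)$ yields (N1). It also yields (N2) for the neighbors of $x$ when $y$
is not a left node. Indeed, a gap meets each piece in an initial or a final
segment. Such a segment lies in $Z$, or contains $50$ consecutive nodes of $Z$
and hence an unmarked common neighbor of $a$ and $x'$. If $y$ is a shift of
$z\notin Z$, then both $z$ and $z^*$ have such a neighbor on either side within
their piece.

Say that two numbers \emph{match} if they are equal, both greater than $4L$, or
both less than $-4L$. ``Near'' means within distance $4D$, and $z_0$ ranges over
the centers of the right clusters. We distinguish four cases. The first three
exclude one another, by (F4) and (Z).

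\medskip\noindent\emph{Case 1: $y_1$ is near $a$.}
Then $(p,y_1)$ is not exceptional, and by (F1) there are no squares near $a$. By
Lemma~\ref{lem:exc}, the only members of $\Theta$ that come close to $A$ are
those parallel to $u$. So by Lemma~\ref{lem:prime} the triples are similar
whenever $y_2\equiv y_1\pmod{m!}$ is near $a$ and $y_2-x_2$ matches $y_1-x_1$.

If $y_1$ is not a node, choose such a $y_2$ within $L_1$ of $x_2$. It is not a
node either. If $y_1=x_1$, take $y_2:=x_2$. If $y_1$ is another node, take an
outer node of $A$ on the corresponding side of $x_2$. In the last two situations
(N2) follows from (G2), because each gap meeting the right side contains $B_-$ or
$B_+$.

\medskip\noindent\emph{Case 2: $y_1$ is near $z_0-a$.}
If $x_1+y_1$ is a node $z$, put $y_2:=z^*-x_2$. Otherwise put
$y_2:=y_1+x_1-x_2$. Again $(p,y_1)$ is not exceptional, and (F1) and
Lemma~\ref{lem:exc} give $(p,y_1)\sim(p,y_2)$.

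Suppose that a defined member $\theta$ takes a value in the hull of $A$ at a real
point $u^\circ$ between $y_1$ and $y_2$. Then
$\theta(p,u^\circ)+u^\circ=z_0+O(D)$. If the left side depends on $u^\circ$, this
confines $a$ to $n^{o(1)}$ values given $p$ and $z_0$, contrary to (F4). So
$\theta=g(p)-u$ is one of the members used for cutting. The sums $x_1+y_1$ and
$x_2+y_2$ are equal, or are nodes of the same piece. Hence
Lemma~\ref{lem:prime} applies.

\medskip\noindent\emph{Case 3: $y_1$ is near a center other than $a$, or near
$\lambda(z_0)$ for a form $\lambda$ other than the difference.}
By (F4), for no $y$ within $D^2$ of $y_1$ does $\Theta(p,y)$ meet the hull of
$A$. So $(p,a,y)\sim(p,x',y)$ for these $y$. If $y_1=\lambda(z)$ for a right node
$z$, put $y_2:=\lambda(z^*)$ and use Lemma~\ref{lem:cut}. Otherwise put
$y_2:=y_1$. If $\lambda$ is not a shift, then $\lambda(z)$ and $\lambda(z^*)$ are
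not near any center, by (F4). Thus $(*)$ holds.

It remains to check (N2) for the neighbors of $y$. For $y\in A_-\cup A_+$ use
(G2) as in Case~1. If $y$ is a right node, note that each gap meeting the left
side contains $A_-$, $A_+$, or an outer block of $A$. Every right node has
neighbors in all of these. If $y$ is a node of another gadget, nothing changes.

\medskip\noindent\emph{Case 4: none of the above.}
No number within $D$ of $y_1$ lies in a hull or marks a right node. So it
suffices to find $y_2$ within $D$ of $y_1$ that makes the triples similar. If
$\Theta(p,y_1)$ misses $J$, take $y_2:=y_1$. Otherwise let $\theta(p,y_1)\in J$.
Then $(p,y_1)$ is not exceptional, so $\theta$ has no variable denominator.

\smallskip\noindent\emph{Claim.} If this $\theta$ is defined at $(p,y)$ and
$\theta(p,y)$ is within $L_1$ of $J$, then $y$ is not a square and
$\theta=\beta u+g(p)$ for a rational constant $\beta\ne0$.

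\smallskip
If $\theta$ does not depend on $u$, then (F4) applies with $s(p)=O(D)$. If it
contains $p\cdot u$, then $y\le n/p$ and (F4) applies with $s(p)=O(Dn/p)$. In any
other counterexample, $\theta$ contains $u^2$ or $y$ is a square. Then $a$ is
confined to $n^{1/2+o(1)}$ values given $p$. This is negligible if $\theta$ does
not depend on $p$. If $\theta$ contains $p^2$ or $\sqrt p$, then $p$ has
$O(\sqrt n)$ possible values and (F4) applies. If $\theta=\pm p\pm\sqrt u+j$,
then $|p-a|\le2\sqrt n$. In the remaining cases $\theta(p,y)$ is within $2L$ of a
critical number. Both of these were excluded above, which proves the claim.

\smallskip
The numerator and denominator of $\beta$ are at most $2m$ in absolute value, and
$W$ divides $x_2-x_1$. So we can choose $y_2\equiv y_1\pmod{m!}$ such that
$\theta(p,y_2)-x_2$ matches $\theta(p,y_1)-x_1$ and has absolute value at most
$L_1$. Then $|y_2-y_1|=O(\sqrt D)$. By the claim, neither $y_1$ nor $y_2$ is a
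square. By Lemma~\ref{lem:exc} we have $(p,y_1)\sim(p,y_2)$, and all members not
parallel to $\theta$ stay far from $J$. Lemma~\ref{lem:prime} now shows that the
triples are similar.
\end{proof}

Lemmas~\ref{lem:other}, \ref{lem:unaimed}, and~\ref{lem:aimed}, with their mirror
images, provide an answer to every $x$ in either graph. This proves
Proposition~\ref{pro:free}.

\subsection{Tight first moves}\label{sec:tight}

Fix $t\in\mathbb N$. A binary word of length at most $t+1$, together with an
increasing sequence of as many gadgets, specifies a graph: the letter $i$ puts
$\Gamma_i$ on the corresponding gadget. List each set $P(V,V')$ in increasing
order, repeating the last element until there are $C'$ entries. A \emph{pointed
word} is a word with two distinguished positions, possibly equal, and an index
at most $C'$. Together with the sequence of gadgets it specifies a graph $G$ and
a tight number $p$. Every tight number arises in this way.

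The number of pointed words and the number of $\equiv_3$-classes are bounded in
terms of $m$ and $t$. Here we use Lemma~\ref{lem:tight}. By Ramsey's theorem we
can therefore choose $R$, independently of $n$, so that there are $3t+6$ gadgets
$V_1,V_2,\ldots$, in increasing order, on which the $\equiv_3$-class of $(G,p)$
depends only on the pointed word. From now on we use only these gadgets.

\begin{lem}\label{lem:pump}
There is a constant $\ell$, independent of $m$ and $t$, with the following
property. If a pointed word of length at most $t$ has a run of $\ell$ equal
letters at undistinguished positions, then lengthening this run by one letter
does not change the $\equiv_3$-class.
\end{lem}

\begin{proof}
Let $p,x\in[n]$. Call a gadget \emph{touched} if
\begin{itemize}
\item one of its hulls meets $\Theta(p,x)$, or
\item $p$ or $x$ is the difference of two of its nodes from different clusters, or
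\item it contains a number $\pm z\pm p$ or $\pm z\pm x$, where $z$ belongs to a
gadget containing $p$ or $x$.
\end{itemize}
By (F3) and (F1), at most $4+16(48N+2)$ gadgets are touched. Call two consecutive
untouched gadgets \emph{separated} if in some zone an order member of
$\Theta(p,x)$ lies between their hulls. Up to additive constants, the order
members in a zone are among
\[
p,\quad x,\quad p+x,\quad |p-x|,\quad cp,\quad c'x,\quad px,\quad p^2,\quad x^2,\quad n-p,\quad n-x .
\]
By the choice of $\eta$, at most one value of each of the constants $c,c'$ is
relevant in a zone. So at most $66$ pairs are separated.

Consider a stretch of consecutive gadgets that are untouched and not separated.
By Lemma~\ref{lem:prime}, corresponding positions $y$ in them give similar
triples $(p,x,y)$. No neighbor of $y$ is marked, and $y$ marks no neighbor of $p$
or $x$. Gadgets containing $p$ or $x$ lie outside the stretch. So by
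Lemma~\ref{lem:one}, the $\equiv_1$-class of $(p,x,y)$ depends only on the
position of $y$ within its gadget, and on whether that gadget carries
$\Gamma_0$, $\Gamma_1$, or nothing.

Now let $V,V',V^\circ$ be three gadgets of the stretch, where $V$ and $V'$ carry
the same graph and $V^\circ$ carries nothing. Deleting the edges on $V$ does not
change the $\equiv_2$-class of $(p,x)$. Indeed, if $y\in V$ is played in the
larger graph, answer with the corresponding element of $V'$. If it is played in
the smaller graph, answer with the corresponding element of $V^\circ$. Answer
every other $y$ by itself.

Realize either the shorter or the longer word on $V_3,V_6,\ldots$, and let $x$ be
given. If $\ell$ is large enough, the run has two consecutive positions $i,i+1$
such that $V_{3i},\ldots,V_{3i+3}$ form a stretch as above. For the longer word,
delete the edges on $V_{3i+3}$. For the shorter word, put the graph of the run on
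$V_{3i+1}$. In both cases we obtain a realization of the other pointed word, with
the same $p$, in which $(p,x)$ has the same $\equiv_2$-class. By the choice of
the gadgets, the two pointed words thus give the same set of $\equiv_2$-classes
of pairs $(p,x)$, and hence the same $\equiv_3$-class.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Every sufficiently large $k$ can be written as $k=24Nt+i$ with $i\ge3\ell+5$ and
$t-i-1\ge3\ell+5$. How large $k$ must be does not depend on $m$. Assume that an
$\FO_4$-sentence with $m\ge3$ constants defines the $k$th slice. Carry out the
construction for $m$ and $t$, with $n$ sufficiently large. Let $G$ and $G'$ be
the graphs given, on the same $t$ gadgets, by the words
\[
0^{t-i}\,1^i\qquad\text{and}\qquad 0^{t-i-1}\,1^{i+1}.
\]
By (G4), $\vc(G)=k$ and $\vc(G')=k+1$.

The two graphs differ in a single edge. By Proposition~\ref{pro:free}, a free
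first move can be answered by itself. A tight first move in either graph is
given by a pointed word. Each of the two blocks of this word contains a run of at
least $\ell+1$ undistinguished positions. Shortening one of these runs and
lengthening the other turns the word into that of the other graph. By
Lemma~\ref{lem:pump}, the resulting pointed word specifies an answer with the
same $\equiv_3$-class. Hence $G\equiv_4G'$, a contradiction.
\end{proof}

\section{Conclusions}

With built-in addition and multiplication, the least $q$ with $\pVC\in\XFO_q$ is
$5$. In our sentences one quantifier selects a coloring, one selects an endpoint
of an edge, and three reach the other endpoint and determine its color. The
lower bound shows that no rearrangement saves a quantifier.

Some questions remain. The values of $k$ covered by the lower bound are
enormous, and it would be interesting to find the first slice that is not
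definable in $\FO_4$. Our lower bound concerns graphs given by their adjacency
relation. We have not shown that rank $5$ is also necessary for $\pdHS$ in the
incidence representation. Finally, we do not address the conjecture
of~\cite{cfh} that the existence of a $(q+1)$-clique is not expressible in
$\FO_q$. Our method depends on an explicit description of the last two
quantifiers, so that conjecture seems to require different ideas.

\begin{thebibliography}{99}

\bibitem{ayz} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding.
\emph{Journal of the ACM}, 42(4):844--856, 1995.

\bibitem{bt18} M.~Bannach and T.~Tantau. Computing hitting set kernels by
$\mathrm{AC}^0$-circuits. In \emph{STACS 2018}. arXiv:1801.00716.

\bibitem{bt19} M.~Bannach and T.~Tantau. On the descriptive complexity of color
coding. In \emph{STACS 2019}. arXiv:1901.03364.

\bibitem{cfh} Y.~Chen, J.~Flum, and X.~Huang. Slicewise definability in
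first-order logic with bounded quantifier rank. In \emph{CSL 2017}, LIPIcs 82,
19:1--19:16. Statements are numbered as in arXiv:1704.03167.

\bibitem{chitnis} R.~Chitnis, G.~Cormode, H.~Esfandiari, M.~Hajiaghayi,
A.~McGregor, M.~Monemizadeh, and S.~Vorotnikova. Kernelization via sampling with
applications to dynamic graph streams. arXiv:1505.01731, 2015.

\bibitem{fagin} R.~Fagin. Probabilities on finite models.
\emph{Journal of Symbolic Logic}, 41(1):50--58, 1976.

\bibitem{fi} J.~Friedlander and H.~Iwaniec. \emph{Opera de Cribro}.
AMS Colloquium Publications 57, 2010.

\bibitem{ik} H.~Iwaniec and E.~Kowalski. \emph{Analytic Number Theory}.
AMS Colloquium Publications 53, 2004.

\bibitem{libkin} L.~Libkin. \emph{Elements of Finite Model Theory}.
Springer, 2004.

\end{thebibliography}

\end{document}
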